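\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Wk}{\mathcal{K}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\odd}{\Gamma^{\mathrm{odd}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Br}{\operatorname{Br}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Morphisms of bounded distortion]{K\"ahler structures from morphisms\\ of bounded distortion}
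\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spinor, K\"ahler, bounded distortion, unique continuation, exotic sphere}
\subjclass[2020]{Primary 53C55; Secondary 53C27, 30C65, 57R60}

\begin{abstract}
Scorpan detects conformally K\"ahler structures on a $4$-manifold by a linear equation for a nowhere-zero spinor field, seen as a conformal morphism of the tangent bundle. We study this equation for morphisms of bounded distortion, with zeros allowed, in all even dimensions $n\ge4$. A non-trivial solution of distortion less than $3$ never vanishes and defines a K\"ahler structure, and the constant $3$ is optimal. Under any bound on the distortion the zeros are finite in number, and we determine which closed manifolds carry non-trivial solutions. In dimensions $4$ and $6$ they are exactly the K\"ahler manifolds; in dimension $8$ they include an exotic torus.
\end{abstract}

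\maketitle

\section{Introduction}

The subject of this paper is a linear equation, used by Scorpan \cite{Sc} to recognize K\"ahler structures among spinor fields. We have two goals. The first is to extend his correspondence from spinor fields to a much larger class of bundle morphisms, with no assumption on their zeros. The second is to understand what survives of the K\"ahler structure when zeros do occur.

\bigskip

Let $M$ be a closed connected manifold of even dimension $n\ge4$, with a metric $g$ and Levi-Civita connection $\nabla$. Let $E\to M$ be a Hermitian bundle of real rank $n$, with real inner product $h$, complex structure $J$, and fundamental form $\omega=h(J\cdot,\cdot)$. A \emph{pair} $(\phi,\tn)$ consists of a smooth real-linear bundle morphism $\phi:T_M\to E$ and a smooth unitary connection $\tn$ on $E$. Put $(\bn_v\phi)(w)=\tn_v(\phi w)-\phi(\nabla_vw)$. We call the pair \emph{torsion-free} if
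\begin{equation}\label{eq-main}
(\bn_v\phi)(w)=(\bn_w\phi)(v)\qquad\text{for all }v,w.
\end{equation}
If $\phi$ is read as an $E$-valued $1$-form, this says that $d^{\tn}\phi=0$.

When $n=4$ and $E=\W^-$ is the negative spinor bundle of a spin$^{\mathbb C}$-structure, every self-dual spinor field $\phi\in\Gamma(\W^+)$ is such a morphism, through Clifford multiplication. Writing $\sigma:\W^+\to\Lambda^+$ for the squaring map, our starting point is:

\begin{proposition}[{\cite[Theorem 1.2]{Sc}}]\label{prop-old}
Let $n=4$, let the spin$^{\mathbb C}$-structure come from an almost-complex structure, and suppose that $H^2(M;\Z)$ is free of $2$-torsion. Then $\alpha=\sigma(\phi)$ matches the $\Sph^1$-gauge classes of torsion-free pairs in which $\phi$ is a nowhere-zero self-dual spinor field with the K\"ahler forms $\alpha$ that have $c_1(\alpha)=c_1(\W^-)$ and are compatible with a metric conformal to $g$.
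\end{proposition}

Two features of this statement invite improvement. A spinor field is a conformal morphism, so only one conformal class of metrics is seen. Also, $\phi$ is assumed never to vanish, although \eqref{eq-main} makes perfect sense at a zero. The same assumption is made in the later variant \cite{Th}.

We replace conformality by an inequality. The \emph{distortion} $H(\phi)\in[1,\infty]$ is the least constant $H\ge1$ such that
\[ |\phi v|\le H\,|\phi w| \]
for all unit vectors $v,w$ tangent at a same point. If it is finite, then $\phi$ is at each point either invertible or zero. Spinor fields have $H(\phi)=1$. For a metric $g'$, we write $H(g')$ for the distortion of the identity $(T_M,g)\to(T_M,g')$.

Our extension of Proposition~\ref{prop-old} is:

\begin{theorem}\label{thm-kahler}
The assignment $(\phi,\tn)\mapsto(\phi^*h,\phi^*\omega)$ is a bijection from the gauge classes of torsion-free pairs with $\phi\not\equiv0$ and $H(\phi)<3$ onto the K\"ahler structures $(g',\alpha)$ with $H(g')<3$ and with $(T_M,\alpha)$ isomorphic to $E$ as a complex bundle.

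The bound is optimal: whenever $g$ is K\"ahler and $E=T_M$, there is a torsion-free pair with $H(\phi)=3$ and exactly one zero.
\end{theorem}

(The gauge group here consists of all unitary automorphisms of $E$. No hypothesis is made on $H^2(M;\Z)$. For spinor fields and the $\Sph^1$-gauge group, see Corollary~\ref{cor-spinor}, which contains Proposition~\ref{prop-old}.)

The number $3$ is the first case of a general bound on the order of vanishing:

\begin{theorem}\label{thm-zeros}
If $(\phi,\tn)$ is torsion-free, with $\phi\not\equiv0$ and $H(\phi)<\infty$, then $\phi$ has finitely many zeros. The order $k$ of each zero is even, and
\[ k\le H(\phi)-1. \]
\end{theorem}

Equality occurs for every even $k\ge 2$ (Proposition~\ref{prop-sharp}).

\bigskip

At a zero, the K\"ahler metric $\phi^*h$ degenerates. We will show that the degeneracy can be removed, but only after changing the smooth structure near that point. Let $\Gamma_n$ be the group of twisted $n$-spheres $\Sigma_u=D^n\cup_uD^n$, where $u$ is an orientation-preserving diffeomorphism of $\Sph^{n-1}$. Let $\odd_n$ be the subgroup of those for which $u$ can be chosen \emph{odd}, that is, with $u(-\theta)=-u(\theta)$.

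\begin{theorem}\label{thm-class}
\mbox{}

{\bf A.} The manifold $M$ carries, for some $E$, a torsion-free pair with $\phi\not\equiv0$ and $H(\phi)<\infty$ if and only if it is diffeomorphic to $X\#\Sigma$, with $X$ a closed K\"ahler manifold and $\Sigma\in\odd_n$.

{\bf B.} If $n=4$ or $6$, then for each such pair $M$ itself has a K\"ahler structure, with tangent bundle isomorphic to $E$, that equals $(\phi^*h,\phi^*\omega)$ outside any prescribed neighborhood of the zeros.

{\bf C.} If $n=8$ or $10$, there are such pairs on manifolds with no K\"ahler structure.

{\bf D.} The bound on the distortion cannot be dropped. The non-K\"ahler manifold $T^4\#\CP^2\#\overline{\CP}{}^2$ carries a torsion-free pair in which $\phi$ is zero on two $2$-spheres and invertible elsewhere, with point-wise distortion in $L^p$ for all $p<2$.
\end{theorem}

In particular: \emph{A closed $4$-manifold admits a K\"ahler structure if and only if it carries a non-trivial torsion-free pair of bounded distortion.} We do not compute $\odd_n$ for all $n$, and we do not decide whether an $L^p$ bound with $2\le p<\infty$ could replace boundedness.

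\bigskip

The main difficulty is to exclude zeros of infinite order. For conformal $\phi$, equation \eqref{eq-main} gives $|\bn\phi|\le C|\phi|$, and Gronwall's inequality suffices. For general $\phi$ the system is underdetermined, and we rely instead on quasiregular maps.

If $\tn$ is flat, then locally $\phi=df$, with $f$ quasiregular up to orientation. Much is known in that case. Martio, Rickman and V\"ais\"al\"a \cite{MRV} showed that non-constant quasiregular maps of class $C^{n/(n-2)}$ do not branch; see \cite{BH,KTW} for the sharpness of this exponent. For harmonic quasiconformal maps, Bo\v zin and Mateljevi\'c \cite{BM} proved that the leading Taylor term has odd degree, and found the threshold $3^{n-1}$ for the outer dilatation. Our Lemma~\ref{lem-homog} is a counterpart of their result. Critical points of conformal calibrated maps into higher-dimensional targets are treated in \cite{Ik,Il}.

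If $\tn$ is curved, there is no map $f$. Locally, $\phi$ is then a quasiconformal frame, of the kind studied by Heinonen, Pankka and Rajala \cite{HPR}. They showed that blow-ups of such frames are differentials of quasiregular maps, under hypotheses that include a doubling property. We borrow this idea, but in our setting doubling is what must be proved. That is done in Theorem~\ref{thm-ucp}, at the regularity that corresponds to \cite{MRV}.

\bigskip

Section 2 translates between pairs, K\"ahler structures and spinor fields. Section 3 studies the zeros. Section 4 removes them and builds the examples.

\section{Dictionary}

We begin with invertible morphisms, for which the argument of \cite{Sc} applies.

\begin{lemma}\label{lem-dict}
The assignment $(\phi,\tn)\mapsto(\phi^*h,\phi^*\omega)$ is a bijection from the gauge classes of torsion-free pairs with $\phi$ everywhere invertible onto the K\"ahler structures $(g',\alpha)$ with $(T_M,\alpha)\cong E$. For given $\phi$, the connection $\tn$ is unique.
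\end{lemma}

\begin{proof}
The connection $\phi^{-1}\tn\phi$ on $T_M$ preserves $\phi^*h$ and $\phi^{-1}J\phi$, and its torsion is $\phi^{-1}d^{\tn}\phi$. So the pair is torsion-free exactly when this is the Levi-Civita connection of $\phi^*h$, and then the pulled-back structure is K\"ahler.

Conversely, if $(T_M,\alpha)\cong E$, polar decomposition gives a unitary isomorphism $\phi:(T_M,g',\alpha)\to E$, unique up to gauge. Transporting the Levi-Civita connection of $g'$ through $\phi$ gives the required $\tn$.
\end{proof}

The first half of this proof is local. Hence any torsion-free pair defines a K\"ahler structure on the open set where $\phi$ is invertible.

\begin{proof}[Proof of Theorem~\ref{thm-kahler}]
By Theorem~\ref{thm-zeros}, proved in the next section, a zero forces $H(\phi)\ge3$. So the pairs in question are invertible. Since $H(\phi)=H(\phi^*h)$, the bijection is a restriction of the one in Lemma~\ref{lem-dict}. Optimality is the case $k=2$ of Proposition~\ref{prop-sharp}.
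\end{proof}

\bigskip

Now let $n=4$, orient $M$, and take $E=\W^-$ for an arbitrary spin$^{\mathbb C}$-structure. Locally, it is induced by an almost-complex structure. Thus \cite[Theorem 2.1]{Sc} applies, and for self-dual spinors it gives $\phi^*h=|\phi|^2g$ and $\phi^*\omega=4\sigma(\phi)$.

The fibers of $\sigma$ over non-zero self-dual forms are circles $\{e^{it}\phi\}$. A nowhere-zero self-dual form $\alpha$ therefore determines a complex-line bundle $L_\alpha\subset\W^+$, spanned by $\sigma^{-1}(\alpha)$. Clifford multiplication identifies $(T_M,\alpha)\otimes L_\alpha$ with $\W^-$, so that
\begin{equation}\label{eq-chern}
c_1(\W^-)=c_1(\alpha)+2c_1(L_\alpha).
\end{equation}

\begin{corollary}\label{cor-spinor}
For any spin$^{\mathbb C}$-structure, $\alpha=\sigma(\phi)$ matches the $\Sph^1$-gauge classes of torsion-free pairs in which $\phi\not\equiv0$ is a self-dual spinor field with the self-dual K\"ahler forms $\alpha$ that have $L_\alpha$ trivial and are compatible with a metric conformal to $g$.
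\end{corollary}

\begin{proof}
By Theorem~\ref{thm-kahler}, such a $\phi$ never vanishes, and $\sigma(\phi)$ is K\"ahler for $\frac14|\phi|^2g$. Clearly $\phi$ trivializes $L_\alpha$.

Conversely, if $L_\alpha$ is trivial, then $\sigma(\phi)=\alpha$ has a solution, unique up to a function $M\to\Sph^1$. The only metric conformal to $g$ and compatible with $\alpha$ is $\frac14|\phi|^2g$. So $(\phi^*h,\phi^*\omega)$ is K\"ahler, and Lemma~\ref{lem-dict} supplies a unique $\tn$.
\end{proof}

\begin{remark}
Without $2$-torsion, \eqref{eq-chern} shows that $L_\alpha$ is trivial exactly when $c_1(\alpha)=c_1(\W^-)$, and we recover Proposition~\ref{prop-old}. With $2$-torsion, that proposition can fail. Take a K\"ahler form $\alpha$ on an Enriques surface, and the spin$^{\mathbb C}$-structure induced by $-\alpha$. Then $c_1(\W^\pm)=-c_1(\alpha)=c_1(\alpha)\ne0$. But $L_\alpha$ is the orthogonal complement of the trivial bundle $L_{-\alpha}$, so $c_1(L_\alpha)\neq0$.

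Theorem~\ref{thm-kahler} has no such defect. On a $4$-manifold, complex-plane bundles are classified by $c_1$ and $c_2$. So, if $E=(T_M,J)$ and $\alpha$ induces the same orientation as $J$, then $(T_M,\alpha)\cong E$ means just that $c_1(\alpha)=c_1(E)$.
\end{remark}

\section{Zeros}

In a chart and a unitary frame, $\phi$ becomes an $\R^n$-valued $1$-form. We view it also as a matrix-valued function, and write $|\phi|$ for its operator norm. Equation \eqref{eq-main} will be used in this section only through the inequality $|d\phi|\le C|\phi|$.

\begin{theorem}\label{thm-ucp}
Let $n\ge4$ and $\gamma=2/(n-2)$. On a connected open set $\Omega\subset\R^n$, let $\phi\not\equiv0$ be an $\R^n$-valued $1$-form of class $C^{0,\gamma}_{loc}$. Assume that $d\phi\in L^\infty_{loc}$, and that almost everywhere
\[ |\phi|^n\le K\det\phi,\qquad |d\phi|\le C|\phi|. \]
Put $\mu=\det\phi\,dx$. There is an $N=N(n,K)$ such that, for each $x\in\Omega$ and all small $r$,
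\[ 0<\mu\bigl(B(x,r)\bigr)\le N\,\mu\bigl(B(x,r/2)\bigr). \]
In particular, $\phi$ vanishes to infinite order at no point.
\end{theorem}

Zeros of finite order are governed by:

\begin{lemma}\label{lem-homog}
Let $P:\R^n\to\R^n$, $n\ge3$, be a non-zero homogeneous polynomial map of degree $\ell\geq1$, whose differential has distortion at most $H$. Then $dP$ is invertible off the origin, and
\[ P(r\theta)=r^\ell\rho(\theta)\,u(\theta)\qquad(r\ge0,\ \theta\in\Sph^{n-1}), \]
with $\rho>0$ and with $u$ an odd diffeomorphism of $\Sph^{n-1}$. Moreover, $\ell$ is odd and $\ell\le H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-zeros}]
On a small coordinate ball we have $|d\phi|\le C|\phi|$ and $|\phi|^n\le K|\det\phi|$. Suppose that $\phi$ is not identically zero there. After reflecting a coordinate, the open set $U=\{\det\phi>0\}$ is non-empty. Let $\phi^+$ equal $\phi$ on $U$, and $0$ elsewhere. Since $\phi=0$ on the frontier of $U$, the form $\phi^+$ is Lipschitz, and its derivatives vanish almost everywhere off $U$. So Theorem~\ref{thm-ucp} applies to $\phi^+$. As $|\phi|\ge|\phi^+|$, the ball contains no zero of $\phi$ of infinite order. The closed set of such zeros in $M$ is therefore open, and hence empty.

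Near a zero of order $k\ge1$, use normal coordinates and write $\phi=\phi_k+O(|x|^{k+1})$, with $\phi_k\ne0$ homogeneous of degree $k$. The form $d\phi_k$ is homogeneous of degree $k-1$, while $d\phi=O(|x|^k)$. Thus $d\phi_k=0$, and
\begin{equation}\label{eq-taylor}
\phi=dP+O(|x|^{k+1})
\end{equation}
for a homogeneous polynomial map $P$ of degree $k+1$. Since $dP(x)=\lim_{t\to0}t^{-k}\phi(tx)$, the distortion of $dP$ is at most $H(\phi)$. By Lemma~\ref{lem-homog}, $k$ is even and $k+1\le H(\phi)$. Also $|dP(x)|\ge c|x|^k$ with $c>0$, so the zero is isolated.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-homog}]
Euler's identity $dP(x)x=\ell P(x)$ and the distortion bound give $|dP(x)|\le H\ell\,|P(x)|/|x|$. By Gronwall's inequality on the connected set $\R^n\setminus0$, the map $P$ has no zeros there. Then $dP(x)\ne0$ for $x\neq0$, so $dP(x)$ is invertible.

Define $\rho=|P|$ and $u=P/|P|$ on the sphere. Then $u$ is a local diffeomorphism, hence a covering, hence a diffeomorphism. Since $u(-\theta)=(-1)^\ell u(\theta)$, injectivity forces $\ell$ and $u$ to be odd.

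The absolute Jacobian of $u$ has average $1$. So there are a point $\theta$ and a unit vector $v\perp\theta$ with $|du(v)|\le1$. Put $w=v-\frac{d\rho(v)}{\ell\rho}\,\theta$. Then $|w|\ge1$ and $dP(\theta)w=\rho\,du(v)$, so that $|dP(\theta)w|\le\rho|w|$. On the other hand, $|dP(\theta)\theta|=\ell\rho$. Therefore $H\ge\ell$.
\end{proof}

\bigskip

The rest of the section proves Theorem~\ref{thm-ucp}. A map $f\in W^{1,n}_{loc}$ from a domain of $\R^n$ to $\R^n$ is \emph{$K$-quasiregular} if $|df|^n\le K\det df$ almost everywhere. We write $\mu_f=\det df\,dx$, and $\Br(f)$ for the closed set where $f$ is not a local homeomorphism. The open unit ball is $\Ball$. We use five classical facts, for which \cite{Re,Ri} are general references.

\begin{enumerate}
\item[(Q1)] A $K$-quasiregular map has a continuous representative. For $s\le r/2$ it satisfies $\diam f(B(x,s))\le c\,(s/r)^\beta\mu_f(B(x,r))^{1/n}$, where $c,\beta>0$ depend only on $n,K$.
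\item[(Q2)] A non-constant quasiregular map is open and discrete, has $\det df>0$ almost everywhere, and $\Br(f)$ has measure zero. Its local indices are positive, and equal $1$ exactly off $\Br(f)$.
\item[(Q3)] If such a map has $\Br(f)\ne\emptyset$, then $f(\Br(f))$ has positive $(n-2)$-dimensional Hausdorff measure \cite{MRV}.
\item[(Q4)] For $n\ge3$, a quasiregular local homeomorphism $\R^n\to\R^n$ is a homeomorphism \cite{Zo}.
\item[(Q5)] The $K$-quasiregular homeomorphisms $F$ of $\R^n$ with $F(0)=0$ and $\mu_F(\Ball)=\vol F(\Ball)=1$ form a compact family for locally uniform convergence \cite{Va}.
\end{enumerate}

Let $\Wk$ be the set of $\R^n$-valued $1$-forms $\psi$ on $\Ball$ with $\int_\Ball|\psi|^n\le K$. In the weak topology of $L^n$ it is compact and metrizable, and we fix a metric $\dist$ on it. Let $\Q\subset\Wk$ consist of the forms $dF|_\Ball$, with $F$ as in (Q5). This is a compact subset.

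\begin{lemma}\label{lem-gap}
There are $\delta>0$ and $N\ge1$, depending only on $n,K$, such that every $\psi\in\Wk$ with $\dist(\psi,\Q)\le\delta$ has the following properties:

{\bf A.} $\int_{\Ball/2}|\psi|^n\ge K/N$.

{\bf B.} If $\psi=df$ with $f$ $K$-quasiregular, then $0\notin\Br(f)$.
\end{lemma}

\begin{lemma}\label{lem-limit}
Let $\psi_j$ be continuous $\R^n$-valued $1$-forms on balls that exhaust $\R^n$. Assume that they are bounded in $L^n$ on each fixed ball, that $|\psi_j|^n\le K\det\psi_j$, and that $d\psi_j\in L^\infty_{loc}$ with $|d\psi_j|\le\varepsilon_j|\psi_j|$, where $\varepsilon_j\to0$. Then a subsequence converges weakly in $L^n_{loc}$ to $df$, for a $K$-quasiregular map $f$ of $\R^n$, and along it $\int_B\det\psi_j\to\mu_f(B)$ for every ball $B$.
\end{lemma}

We postpone the proofs of these two lemmas. For a ball $B=B(x,r)$ with $\mu(B)>0$, define the rescaled form
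\[ \phi_B(y)=r\,\mu(B)^{-1/n}\,\phi(x+ry). \]
It has $\int_\Ball\det\phi_B=1$, so its restriction to $\Ball$ lies in $\Wk$. Call $B$ \emph{good} if $\mu(B)>0$ and $\dist(\phi_B,\Q)\le\delta$, and \emph{bad} otherwise. By Lemma~\ref{lem-gap}.A,
\begin{equation}\label{eq-double}
\mu\bigl(B(x,r)\bigr)\le N\mu\bigl(B(x,r/2)\bigr)\qquad\text{if $B(x,r)$ is good.}
\end{equation}
The key step shows that a bad ball must have extremely small mass.

\begin{lemma}\label{lem-key}
Let $\overline B(x_*,3R)\subset\Omega$ and $c>0$. There is an $r_0>0$ such that $B(x,r)$ is good whenever $x\in B(x_*,R)$, $r\le r_0$, and $\mu(B(x,r))\ge e^{-c/r}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-ucp}]
Let $x_*$ lie in the support of $\phi$, and take $R$ with $\overline B(x_*,3R)\subset\Omega$. Pick $p\in B(x_*,R)$ with $\phi(p)\ne0$. Apply Lemma~\ref{lem-key} with $c=1+5R\log N$. Let $r\le\min(r_0,R)$ be so small that $\mu(B(p,r))\ge e^{-1/r}$; all sufficiently small $r$ qualify.

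Any $x\in B(x_*,R)$ is the end of a chain $p=p_0,p_1,\dots,p_m=x$ in $B(x_*,R)$, with steps at most $r/2$ and with $m\le5R/r$. We claim that
\[ \mu\bigl(B(p_i,r)\bigr)\ge N^{-i}e^{-1/r}\ge e^{-c/r}. \]
Indeed, if this holds for $i$, then $B(p_i,r)$ is good. Since $B(p_{i+1},r)\supset B(p_i,r/2)$, inequality \eqref{eq-double} gives it for $i+1$.

Thus all small balls centered in $B(x_*,R)$ are good. In particular the support of $\phi$ is open, so it is all of $\Omega$, and \eqref{eq-double} is the stated estimate. Iterating it bounds $\mu(B(x,r))$ from below by a power of $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
We blow up at a suitably extremal bad ball, in the manner of Zalcman's lemma (compare \cite{Mi}), and apply the covering argument behind the theorem of \cite{MRV} to the limit. For $B=B(x,r)$, put
\[ \Theta(B)=\mu(B)\big/r^{\,n+n\gamma}. \]

\emph{Step 1: $\Theta$ is bounded on the bad balls inside $\overline B(x_*,3R)$.} By H\"older continuity, the oscillation of $\phi_B$ on $\Ball$ is at most a constant times $\Theta(B)^{-1/n}$. So, if $\Theta(B_j)\to\infty$, a subsequence of $\phi_{B_j}$ converges uniformly to a constant matrix $a$. It satisfies $|a|^n\le K\det a$ and $\vol(\Ball)\det a=1$, and hence lies in $\Q$. The balls of that subsequence are eventually good. We denote the resulting bound by $T$.

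\emph{Step 2: choice of scale.} Suppose that the lemma fails. Then there are bad balls $B(p_j,s_j)$, with $p_j\in B(x_*,R)$ and $s_j\to0$, on which $\Theta\ge e^{-c/s_j}$. Put $A=4c/R$. Among the bad balls $B(x,r)$ with $|x-p_j|\le R$ and $r\le s_j$, consider the quantity
\[ \Theta\bigl(B(x,r)\bigr)\,e^{-A|x-p_j|/s_j}. \]
For large $j$, its supremum lies between $e^{-c/s_j}$ and $T$. Choose a bad ball $B_j=B(x_j,r_j)$ that achieves at least half of it. Then $A|x_j-p_j|\le c+s_j\log(2T)$, so $|x_j-p_j|\le R/2$ for large $j$.

Let $\psi_j=\phi_{B_j}$ and $\mu_j=\det\psi_j\,dy$. We call $B(y,s)$ good or bad for $\psi_j$ according as $B(x_j+r_jy,r_js)$ is good or bad. If $|y|\le R/(2r_j)$ and $s\le1$, a bad ball of this kind competes in the supremum. Since $r_j\le s_j$, we get
\begin{equation}\label{eq-bad}
\mu_j\bigl(B(y,s)\bigr)\le2e^{A|y|}s^{\,n+n\gamma}\qquad\text{if $B(y,s)$ is bad for $\psi_j$.}
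\end{equation}

\emph{Step 3: the limit.} Let $|y-y'|\le1/2$ and $|y'|\le R/(2r_j)$. Applying \eqref{eq-bad} or \eqref{eq-double} to $B(y',1)$ gives
\[ \mu_j\bigl(B(y',1)\bigr)\le\max\bigl\{2e^{A|y'|},\ N\mu_j\bigl(B(y,1)\bigr)\bigr\}. \]
Starting from $\mu_j(\Ball)=1$, this bounds $\mu_j$ on each compact set, uniformly in large $j$. Moreover, $|d\psi_j|\le Cr_j|\psi_j|$. By Lemma~\ref{lem-limit}, we may assume that $\psi_j\rightharpoonup df$, where $f$ is $K$-quasiregular on $\R^n$ and $\mu_f(\Ball)=1$. In particular, $f$ is non-constant.

\emph{Step 4: $f$ does not branch.} Let $y\in\Br(f)$ and $B=B(y,s)$, with $s\le1$. We have $\mu_j(B)\to\mu_f(B)>0$, so $(\psi_j)_B\to(df)_B$ in $\Wk$. The limit is the differential of a $K$-quasiregular map branched at the origin. By Lemma~\ref{lem-gap}.B, its distance from $\Q$ exceeds $\delta$. Hence $B$ is bad for $\psi_j$ when $j$ is large, and \eqref{eq-bad} passes to $\mu_f$. With (Q1), we obtain
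\[ \diam f\bigl(B(y,s/2)\bigr)\le c'e^{A|y|/n}s^{1+\gamma}. \]
A compact subset of $\Br(f)$ has measure zero. As $s\to0$, it can therefore be covered by $o(s^{-n})$ balls of radius $s/2$ centered on it. Since $(1+\gamma)(n-2)=n$, its image has $(n-2)$-dimensional measure zero. By (Q3), $\Br(f)$ is empty.

Now (Q4) shows that $f$ is a homeomorphism of $\R^n$, so $df|_\Ball\in\Q$. But then $B_j$ is good for large $j$, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-gap}]
Otherwise there is a sequence $\psi_j\in\Wk$, converging weakly to some $dF\in\Q$, for which either $\int_{\Ball/2}|\psi_j|^n\to0$ or (B) always fails. In the first case, lower semicontinuity gives $dF=0$ on $\Ball/2$, which is absurd.

In the second case, write $\psi_j=df_j$ with $f_j(0)=0$. By (Q1), $f_j\to F$ locally uniformly in $\Ball$. For large $j$, the degree of $f_j$ on $\Ball/2$ over the value $0$ is then that of $F$, namely $1$. This degree is a sum of positive local indices. So the index at the origin is $1$, and $0\notin\Br(f_j)$, a contradiction.
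\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-limit}]
A subsequence has a weak limit in $L^n_{loc}$. The limit is closed, so it equals $df$ with $f\in W^{1,n}_{loc}(\R^n)$.

On a fixed ball, the $L^n$ Poincar\'e lemma \cite{IL} gives $\psi_j=df_j+e_j$, with $\|e_j\|_{L^n}\le c\|d\psi_j\|_{L^n}\to0$. Hence $df_j\rightharpoonup df$, and $\det\psi_j-\det df_j\to0$ in $L^1$. Jacobians are weakly continuous on $W^{1,n}$ \cite{Re}, so $\det\psi_j\to\det df$ as distributions.

The functions $\det\psi_j$ are non-negative, so they converge weakly as measures. The limit gives no mass to spheres, and thus the masses of all balls converge. Finally, on every ball,
\[ \int_B|df|^n\le\liminf\int_B|\psi_j|^n\le K\mu_f(B), \]
so $f$ is $K$-quasiregular.
\end{proof}

\section{Geometry}

Let $(\phi,\tn)$ be torsion-free, with $\phi\not\equiv0$ and $H(\phi)<\infty$, and let $Z$ be its finite set of zeros. The K\"ahler structure on $M\setminus Z$ orients $M$. At each zero, choose positively oriented normal coordinates $x$, and let $P$ and $u$ be given by \eqref{eq-taylor} and Lemma~\ref{lem-homog}. Then $P$ is a homeomorphism of $\R^n$ and a diffeomorphism off the origin, and $u$ preserves orientation.

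Define a smooth manifold $M'$, with the same underlying space as $M$, by replacing the chart $x$ at each zero with the chart
\[ y=P(x). \]
The set $\{|x|\le\varepsilon\}$ is a smooth star-shaped disk in the $y$-chart, and its two radial boundary parametrizations differ by $u$. So $M'$ is obtained from $M$ by cutting out a disk at each zero and regluing it by $u$. Consequently
\begin{equation}\label{eq-sum}
M\cong M'\#\Sigma\qquad\text{for some }\Sigma\in\odd_n.
\end{equation}

\begin{proposition}\label{prop-fill}
The manifold $M'$ has a K\"ahler structure, with tangent bundle isomorphic to $E$, that equals $(\phi^*h,\phi^*\omega)$ outside any prescribed neighborhood of $Z$.
\end{proposition}

\begin{proof}
Near a zero of order $k$, write $\phi=a\,dy$, so that $a=I+(\phi-dP)(dP)^{-1}$. The matrix $(dP)^{-1}$ is homogeneous of degree $-k$. By Taylor's formula, $a-I=O(|x|)$ and $\partial_xa=O(1)$. Since $|y|$ is comparable to $|x|^{k+1}$, it follows that
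\[ a-I=O\bigl(|y|^{1/(k+1)}\bigr),\qquad \partial_ya=O\bigl(|y|^{-k/(k+1)}\bigr). \]
So $\phi$ extends to a continuous isomorphism $T_{M'}\to E$, and in the $y$-chart $a\in W^{1,p}$ for some $p>n$. The almost-complex structure $J'=a^{-1}Ja$ is also of class $W^{1,p}$. Its Nijenhuis tensor lies in $L^p$ and vanishes off the origin, so it is zero.

We use the theorem of Hill and Taylor \cite[Theorem 1.1 and Proposition 5.1]{HT}: \emph{a formally integrable almost-complex structure of class $C^r\cap H^{s,p}$, with $0<r<s<1$, $r+s>1$ and $sp>n$, has local holomorphic coordinates of class $C^{1+r}$.} It applies with $r=1-n/p$ and $s$ close to $1$. The resulting coordinates $z$ are holomorphic, hence smooth, off the origin. They extend the complex manifold $M\setminus Z$ to a closed complex manifold $X$. The identity $M'\to X$ is a $C^1$-diffeomorphism, smooth off $Z$, and $T_X\cong E$.

On $X$, the form $\alpha=\phi^*\omega$ is a positive $(1,1)$-form with H\"older coefficients. It is bounded, and closed off the finite set $Z$, so it is closed as a current. Near $z=0$, write $\alpha=i\partial\bar\partial\kappa$ with $\kappa$ real. Taking the trace shows that $\Delta\kappa$ is H\"older. Hence $\kappa\in C^2$, and $\kappa$ is smooth off the origin.

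Let $\kappa_t$ be a mollification of $\kappa$, and let $\chi$ be a cut-off function with small support, equal to $1$ near the origin. The function $\kappa+\chi(\kappa_t-\kappa)$ is smooth and tends to $\kappa$ in $C^2$ as $t\to0$. For small $t$, it is a K\"ahler potential. We obtain a K\"ahler form on $X$ that equals $\alpha$ outside a small neighborhood of $Z$.

The same cut-off and mollification, applied to $z(y)$, changes the identity near $Z$ into a smooth diffeomorphism $M'\to X$. Pulling back through it concludes the proof.
\end{proof}

All our examples come from one observation. If $f:M\to X$ is a smooth map to a K\"ahler manifold of the same dimension, take $E=f^*T_X$, with the pulled-back Levi-Civita connection, and $\phi=df$. This pair is torsion-free, because the connection of $X$ has no torsion.

\begin{proof}[Proof of Theorem~\ref{thm-class}.A]
Necessity follows from \eqref{eq-sum} and Proposition~\ref{prop-fill}.

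For sufficiency, let $u$ be an odd orientation-preserving diffeomorphism of $\Sph^{n-1}$. Approximate it in $C^1$ by a polynomial map. The odd part of this polynomial still approximates $u$. Multiplying its homogeneous components by even powers of $|x|$, we obtain a homogeneous polynomial map $P$ with the same values on the sphere. There $P/|P|$ is a diffeomorphism isotopic to $u$. So $dP$ is invertible off the origin and, by homogeneity, has bounded distortion.

Take a chart $y$ centered at a point of $X$, and replace it by $x=P^{-1}(y)$. The new manifold $M$ is the connected sum of $X$ with $\Sigma_u$ or its inverse; as $\odd_n$ is a group, every $X\#\Sigma$ arises in this way. The identity $f:M\to X$ is smooth, since it reads as $P$ in these charts, and $df$ has bounded distortion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}.B]
We have $\Gamma_4=0$ by Cerf \cite{Ce}, and $\Gamma_6=0$ by Kervaire--Milnor \cite{KM} and Smale's $h$-cobordism theorem. Thus each regluing map $u$ extends over the disk. This gives a diffeomorphism $M\to M'$ that is the identity outside small disks around the zeros, and is therefore homotopic to the identity. Pull back the structure from Proposition~\ref{prop-fill}.
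\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}.C]
First, $2\Gamma_n\subset\odd_n$. Indeed, any class is represented by a diffeomorphism $v$ supported in an open hemisphere. If $\iota$ is the antipodal map, then $v$ and $\iota v\iota$ commute, so their composite is odd. It is isotopic to $v^2$, because $n$ is even and $\iota\in SO(n)$. Since $\Gamma_{10}=\Z/6$ \cite{KM}, we get $\odd_{10}\ne0$.

For $n=8$, Speran\c ca \cite{Sp} proved that the exotic $8$-sphere is $\Sigma_u$ for the following diffeomorphism of $\Sph^7\subset\mathbb H^2$:
\[ u(x,w)=(qx,\ qw\bar q),\qquad q=q(x,w)=\frac{w}{|w|}\,e^{\pi xi\bar x}\,\frac{\bar w}{|w|}, \]
with $q=-1$ when $w=0$. As $q(-x,-w)=q(x,w)$, this $u$ is odd. So $\odd_8\ne0$.

Now take $0\ne\Sigma\in\odd_n$ and $M=T^n\#\Sigma$. By (A), $M$ carries a pair as required. It is not diffeomorphic to $T^n$ (see \cite[\S15A]{Wa} and \cite{FJ}). On the other hand, a closed K\"ahler manifold with the integral cohomology ring of a torus is a complex torus \cite{Ca}. Hence $M$ has no K\"ahler structure.
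\end{proof}

\bigskip

It remains to show that the bounds are sharp.

\begin{proposition}\label{prop-sharp}
Let $g$ be K\"ahler, $E=T_M$, $p\in M$, and let $k\ge2$ be even. There is a torsion-free pair with $H(\phi)=k+1$ whose only zero is at $p$ and has order $k$.
\end{proposition}

\begin{proof}
Put $\ell=k+1$ and use normal coordinates at $p$. Consider a radial map $f(r\theta)=\rho(r)\theta$ with $0<\rho(r)\le r$ for $r>0$, and put $q=r\rho'/\rho$. By the Gauss lemma, $df$ preserves the radial direction and its orthogonal complement. It stretches the first by $q\rho/r$. It stretches the second by factors between $(1-br^2)\rho/r$ and $(1+br^2)\rho/r$, where $b>0$ depends only on $g$.

Fix a small $r_0$, and choose a smooth function $q$ on $[0,r_0]$ with
\[ 1\le q\le\ell(1-br^2), \]
equal to $\ell(1-br^2)$ near $0$ and to $1$ on $[r_0/2,r_0]$. Solve $r\rho'=q\rho$ with $\rho(r_0)=r_0$. Then $\rho\le r$, and $f$ extends by the identity to all of $M$. Near $p$ we have $f(x)=c\,|x|^ke^{-\ell b|x|^2/2}x$ with $c>0$. So $f$ is smooth, and $df$ has a single zero, of order $k$.

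The distortion of $df$ is at most $\max\{q,1+br^2\}/(1-br^2)\le\ell$. By Theorem~\ref{thm-zeros}, it equals $\ell$. Finally, $f$ is homotopic to the identity, so $f^*T_M$ is unitarily isomorphic to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}.D]
Blow up two points of a flat complex torus $T^4$, using at one of them a complex chart of the opposite orientation. This gives $M=T^4\#\CP^2\#\overline{\CP}{}^2$ and a smooth blow-down map $\pi:M\to T^4$. Let $f:T^4\to T^4$ be the map from the preceding proof, with $k=2$, constructed at both points. Take $\phi=d(f\circ\pi)$.

This $\phi$ vanishes on the two exceptional spheres and is invertible elsewhere. Near these spheres, $\pi$ has the form $(t,s)\mapsto(t,ts)$ in complex coordinates. So the point-wise distortion of $\phi$ is $O(1/|t|)$, which lies in $L^p$ for $p<2$.

However, $b^+(M)=b^-(M)=4$, while a closed K\"ahler surface has odd $b^+$. So $M$ is not K\"ahler with either orientation.
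\end{proof}

\begin{thebibliography}{MRV}

\bibitem[BH]{BH} M.~Bonk and J.~Heinonen, \emph{Smooth quasiregular mappings with branching}, Publ. Math. IH\'ES \textbf{100} (2004), 153--170.

\bibitem[BM]{BM} V.~Bo\v zin and M.~Mateljevi\'c, \emph{Bounds for Jacobian of harmonic injective mappings in $n$-dimensional space}, arXiv:1502.00457.

\bibitem[Ca]{Ca} F.~Catanese, \emph{Deformation types of real and complex manifolds}, in: Contemporary trends in algebraic geometry and algebraic topology, World Scientific, 2002.

\bibitem[Ce]{Ce} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem[FJ]{FJ} F.~T.~Farrell and L.~E.~Jones, \emph{Examples of expanding endomorphisms on exotic tori}, Invent. Math. \textbf{45} (1978), 175--179.

\bibitem[HPR]{HPR} J.~Heinonen, P.~Pankka and K.~Rajala, \emph{Quasiconformal frames}, Arch. Ration. Mech. Anal. \textbf{196} (2010), 839--866.

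\bibitem[HT]{HT} C.~D.~Hill and M.~Taylor, \emph{Integrability of rough almost complex structures}, J. Geom. Anal. \textbf{13} (2003), 163--172; arXiv:0710.2310.

\bibitem[Ik]{Ik} T.~Ikonen, \emph{Singular sets of conformal curves are discrete}, arXiv:2611.21505.

\bibitem[Il]{Il} A.~Iliashenko, \emph{Discreteness of critical points and fibres and two-map unique continuation for conformal $\phi$-curves and weakly-conformal $k$-harmonic maps}, arXiv:2611.36533.

\bibitem[IL]{IL} T.~Iwaniec and A.~Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Ration. Mech. Anal. \textbf{125} (1993), 25--79.

\bibitem[KTW]{KTW} R.~Kaufman, J.~T.~Tyson and J.-M.~Wu, \emph{Smooth quasiregular maps with branching in $\R^n$}, Publ. Math. IH\'ES \textbf{101} (2005), 209--241.

\bibitem[KM]{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. \textbf{77} (1963), 504--537.

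\bibitem[MRV]{MRV} O.~Martio, S.~Rickman and J.~V\"ais\"al\"a, \emph{Topological and metric properties of quasiregular mappings}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{488} (1971).

\bibitem[Mi]{Mi} R.~Miniowitz, \emph{Normal families of quasimeromorphic mappings}, Proc. Amer. Math. Soc. \textbf{84} (1982), 35--43.

\bibitem[Re]{Re} Yu.~G.~Reshetnyak, \emph{Space mappings with bounded distortion}, Amer. Math. Soc., 1989.

\bibitem[Ri]{Ri} S.~Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem[Sc]{Sc} A.~Scorpan, \emph{Spinors as automorphisms of the tangent bundle}, arXiv:math/0210418.

\bibitem[Sp]{Sp} L.~D.~Speran\c ca, \emph{Pulling back the Gromoll--Meyer construction and models of exotic spheres}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1010.6039.

\bibitem[Th]{Th} V.~Thakre, \emph{K\"ahler and symplectic structures on $4$-manifolds and hyperK\"ahler geometry}, arXiv:1606.08158.

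\bibitem[Va]{Va} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\bibitem[Zo]{Zo} V.~A.~Zorich, \emph{A theorem of M.~A.~Lavrent'ev on quasiconformal space maps}, Mat. Sb. \textbf{74} (1967), 417--433.

\end{thebibliography}

\end{document}
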